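# A one-inequality proof that constrained Nash equilibria of graphical games are hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greco and Scarcello proved that it is NP-hard to decide whether a graphical game has a mixed Nash equilibrium satisfying one constraint on one player, even with two actions and three neighbors per player. We give a short proof that needs only two neighbors. It uses no gadget to force pure play and computes no mixed equilibrium. It rests on one inequality between bits, of which we take the expectation. The same inequality gives complete proofs of their other three theorems, including the Σ₂ᵖ-hardness of deciding whether a strong equilibrium exists.

## 1. Introduction

### Definitions

In our games every player $v$ chooses an action $a_v\in\{0,1\}$. Her payoff $u_v$ is given by a table and depends only on her own action and those of her *neighbors*. As in [7], the neighbor relation need not be symmetric. The undirected *dependency graph* joins each player to her neighbors.

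In a mixed profile the players randomize independently, and payoffs are expectations. We write $p_v=\Pr[a_v=1]$. A profile is

- a *Nash equilibrium* (or *equilibrium*) if no player can gain by changing her strategy alone;
- a *Pareto equilibrium* if it is an equilibrium and no other equilibrium pays every player strictly more;
- a *strong equilibrium* if no nonempty coalition can change its strategies so that all its members strictly gain.

Every strong equilibrium is a Pareto equilibrium. All our reductions are polynomial-time many-one reductions.

### The theorem

The main theorem of Greco and Scarcello [7, Theorem 3.2] is the following, with three neighbors in place of two.

**Theorem 1.** *It is NP-hard to decide whether a graphical game has a Nash equilibrium satisfying a single constraint, even if each player has two actions and at most two neighbors. The constraint may be either "a given player plays action 1 with probability 1" or "a given player has payoff 1".*

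### Previous work

The natural reduction turns a Boolean circuit into a game and pays each gate for computing correctly. With a constraint only on the output, mixing breaks this reduction. Consider the circuit $x\wedge\neg x$, and let $x$ toss a fair coin. The NOT gate is indifferent and may play 1. Then the AND gate is also indifferent and may play 1. So an unsatisfiable circuit outputs 1 in equilibrium.

Greco and Scarcello overcome this by forcing pure play. They attach a two-player coordination game to each variable, list its three equilibria, and check that the variable has a pure best response in each case. They then propagate purity and correctness through clause players, a tree of AND players and an output player. This is the simplest earlier proof of the full statement that I know. Their later article [8] develops the constraint framework further; my comparisons are with the text of [7].

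Several related results have different hypotheses:

- Gilboa and Zemel [5] and Conitzer and Sandholm [3] treat two players with unboundedly many actions.
- Schoenebeck and Vadhan [10] prove hardness for graphical games when every player may be given a payoff guarantee.
- Blum, Shelton and Koller [2] prove that detecting a second equilibrium is NP-hard for two-action graphical games in which each payoff depends on at most five players.
- Deligkas, Fearnley and Savani [4] prove hardness for constrained approximate equilibria of degree-3 polymatrix games. Their reductions for single-player constraints use four to seven actions.
- Gottlob, Greco and Scarcello [6] prove Σ₂ᵖ-completeness for strong equilibria in *pure* strategies.

### What is new

We do not force pure play, and we do not ask gates to compute correctly. A gate may always play 0 at no cost, and is fined only for an unjustified 1. She is therefore never fined in equilibrium, however the others mix.

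This removes the coordination games, the analysis of their equilibria and the propagation of purity. Two payoff rules replace the five in [7]. The whole proof is Section 2, and it assumes only that SAT is NP-hard.

Sections 3 and 4, which Theorem 1 does not need, derive the remaining theorems of [7]. The complexity classifications are due to [7]. The contribution here is the proofs, which also lower the neighbor bounds.

| Problem (two actions per player) | Hardness | Neighbors in [7] | Neighbors here |
|---|---|---|---|
| One constraint | NP | 3 (Theorem 3.2) | 2 |
| ANOTHER-NASH, NON-RANDOM | NP | 3 (proof of Theorem 3.3) | 2 |
| Is a given equilibrium Pareto? Is it strong? | coNP | 4 (Theorem 4.1, proof sketched) | 3 |
| Does a strong equilibrium exist? | Σ₂ᵖ | 5 (Theorem 4.2, proof omitted) | 3 |

Several ingredients have precedents. Gates are represented by players in [7, 10]. Enforcing only one direction of a gate's definition is the idea behind the Plaisted–Greenbaum encoding [9]. An extra safe action appears in [1, 3, 4], and Barman and Ligett [1] combine it with summing over players. Here the safe action is the truth value 0 itself, so two actions suffice.

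## 2. Proof of Theorem 1

Let $\varphi$ be a formula built from literals by binary $\wedge$ and $\vee$, with at least one connective. Satisfiability of such formulas is NP-hard, since CNF formulas can be written this way. View $\varphi$ as a binary tree with literals at the leaves. Call its internal nodes *gates* and its root $r$.

The players are the variables and the gates. In a pure profile, a gate *shows* her action, and a leaf *shows* the value of its literal under the variables' actions.

A gate $g$ **lies** if she plays 1 although her connective, applied to the bits shown by her two children, gives 0. Let $L_g=1$ if $g$ lies and $L_g=0$ otherwise. Thus $L_g$ depends on $g$ and at most two other players, and a gate who plays 0 never lies.

**Lemma 2.** *If $\varphi$ is satisfiable, there is a pure profile $a^*$ in which $r$ plays 1 and nobody lies. If $\varphi$ is unsatisfiable, every pure profile satisfies*

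$$a_r\le\sum_g L_g. \tag{1}$$

*Proof.* For the first claim, let the variables play a satisfying assignment and let each gate play the value of her subformula.

For the second, (1) is clear if somebody lies. Suppose nobody does. Since $\wedge$ and $\vee$ are monotone, induction from the leaves gives that every node showing 1 has a true subformula. As $\varphi$ is false, $a_r=0$. ∎

*Proof of Theorem 1.* Give each variable $x$ and each gate $g$ the payoffs

$$u_x=a_r,\qquad u_g=-L_g. \tag{2}$$

Each player has at most two neighbors, and the game can be written down in polynomial time.

If $\varphi$ is satisfiable, then $a^*$ is an equilibrium with $p_r=1$, because it gives every player her largest possible payoff.

If $\varphi$ is unsatisfiable, consider any equilibrium. Each gate can secure payoff 0 by playing 0, so $\mathbb E L_g=0$ for every $g$. Taking expectations in (1) gives $p_r=0$.

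Hence an equilibrium with $p_r=1$ exists if and only if $\varphi$ is satisfiable. This proves hardness for the action constraint. Any one variable $x$ has expected payoff $p_r$, so it also proves hardness for the constraint "$x$ has payoff 1". ∎

## 3. Pareto and strong equilibria

In this section we assume that both children of $r$ are gates, replacing $\varphi$ by $\varphi\wedge\varphi$ if necessary. We also allow the constants 0 and 1 as leaves, each showing its own value. Lemma 2 and its proof are unchanged.

Let $V$ be the set of variables and gates, let $n=|V|\ge3$, and put $L_x=0$ for each variable $x$. For $c\in\{0,\tfrac12\}$, define a game $H_c(\varphi)$ by

$$u_v=a_r-nL_v-c\,a_v\qquad(v\in V). \tag{3}$$

Everyone receives 1 when the root plays 1, a lie costs $n$, and playing 1 costs $c$. Each player has at most three neighbors: the root and the players who determine what her children show. Let $\mathbf 0$ be the profile in which everyone plays 0. It pays everyone 0.

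**Lemma 3.** *In $H_c(\varphi)$:*

*(a) $\mathbf 0$ is an equilibrium, and for $c=\tfrac12$ it is the only one;*

*(b) $\mathbf 0$ is strong if and only if $\varphi$ is unsatisfiable.*

*Proof.* (a) A player $v\ne r$ loses at least $c$ by playing 1 instead of 0, whatever the others do. So 0 is always a best response for her, and it is the only one if $c>0$. When all these players play 0, the root lies if she plays 1, and then receives $1-n-c<0$. So her only best response is 0.

(b) If $\varphi$ is satisfiable, the coalition $V$ can move to $a^*$, which pays everyone at least $1-c>0$.

If $\varphi$ is unsatisfiable, then by (1) every pure profile satisfies

$$\sum_{v\in V}u_v\le n\Big(a_r-\sum_gL_g\Big)\le0.$$

Let any coalition deviate from $\mathbf 0$, possibly with mixed strategies. Each outsider still plays 0 and receives $a_r\ge0$. So the members' payoffs sum to at most 0 in every outcome, and hence in expectation. Some member therefore fails to gain. ∎

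**Theorem 4.** *Given a graphical game and a Nash equilibrium of it, it is coNP-hard to decide whether the equilibrium is Pareto, and coNP-hard to decide whether it is strong. This holds with two actions and at most three neighbors per player.*

*Proof.* Take the game $H_0(\varphi)$ and the equilibrium $\mathbf 0$. If $\varphi$ is unsatisfiable, $\mathbf 0$ is strong by Lemma 3, and hence Pareto. If $\varphi$ is satisfiable, $a^*$ pays everyone 1, the largest possible payoff. So $a^*$ is an equilibrium that everyone strictly prefers, and $\mathbf 0$ is neither Pareto nor strong. ∎

**Theorem 5.** *It is Σ₂ᵖ-hard to decide whether a graphical game has a strong equilibrium in mixed strategies, even with two actions and at most three neighbors per player.*

*Proof.* Deciding whether $\exists x\,\forall y\,\neg\varphi(x,y)$ holds, where $\varphi$ is in CNF and $x,y$ are tuples of Boolean variables, is Σ₂ᵖ-complete [11, 13].

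Write $\varphi$ as a tree as above. Let $V$ consist of the gates and the $y$-variables, and give them the payoffs (3) with $n=|V|$ and $c=\tfrac12$. Each $x_i$ is also a player, and has a new twin $x_i'$. Both twins receive 1 if their actions agree and 0 otherwise. Every player has at most three neighbors.

In a strong equilibrium each pair of twins agrees with probability 1, since otherwise both would gain by moving to 0 together. Independent bits that agree with probability 1 are constant. So the pairs play some pure assignment $\xi$ of $x$.

Whenever the pairs play a pure assignment $\xi$ in agreement, they have their largest possible payoff, so they belong to no improving coalition. The players in $V$ then face exactly the game $H_{1/2}(\varphi(\xi,y))$, where $\xi$ is substituted at the leaves without simplifying the tree.

Thus the whole game has a strong equilibrium if and only if $H_{1/2}(\varphi(\xi,y))$ has one for some $\xi$. By Lemma 3, this happens if and only if $\varphi(\xi,y)$ is unsatisfiable for some $\xi$. ∎

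## 4. Other constraints

Greco and Scarcello remark that their reduction adapts to other action constraints. Ours does too, and it can be made to have bounded degree.

Consider a condition "$q\ \mathrm{op}\ \kappa$", where $\kappa$ is rational and $\mathrm{op}\in\{<,\le,=,\ne,\ge,>\}$. Here $q$ is either a given player's expected payoff or her probability of playing 1. Call the condition *nontrivial* if some rational $s$ satisfies it and some rational $t$ violates it. When $q$ is a probability, we require $s,t\in[0,1]$.

**Theorem 6.** *Theorem 1 holds for every fixed nontrivial condition, even if the dependency graph also has maximum degree three.*

*Proof.* We may assume that each variable occurs at most three times, by a standard step [12]. Replace the $d>3$ occurrences of a variable by new variables $x_1,\dots,x_d$, and add the clauses $\neg x_1\vee x_2,\ \dots,\ \neg x_d\vee x_1$.

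Take game (2), but give the variables the constant payoff 0. We will add players who affect no original player's payoff. As in Section 2:

- if $\varphi$ is unsatisfiable, then $p_r=0$ in every equilibrium;
- if $\varphi$ is satisfiable, all original players are best responding at $a^*$, where $p_r=1$.

For a payoff condition, add a player $h$ with $u_h=t+(s-t)a_r$, and impose the condition on her. She is always indifferent between her actions. She receives $t$ if $p_r=0$ and $s$ if $p_r=1$, as required.

For an action condition, we use a biased form of the matching-pennies pair of [7]. Add players $h$ and $k$ with

$$u_k=(a_h-t)(2a_k-1),\qquad u_h=-(1-a_r)\,u_k,$$

and impose the condition on $p_h$. In an equilibrium with $p_r=0$, player $k$'s best response earns $|p_h-t|$, so $h$ earns $-|p_h-t|$. Since $h$ can secure 0 by choosing $p_h=t$, we must have $p_h=t$, and the condition fails. At $a^*$, player $h$ is indifferent. Taking $p_h=s$ and any best response for $k$ then gives an equilibrium that satisfies the condition.

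In both games each player has at most two neighbors. In the dependency graph, a variable is adjacent to at most three gates. A gate has at most two edges for her children and one to her parent, or to $h$ if she is the root. The new players have degree at most two. ∎

Finally, [7, Theorem 3.3] concerns two problems whose input includes a set $P$ of players. In ANOTHER-NASH we are given an equilibrium and asked whether some member of $P$ plays differently in another equilibrium. NON-RANDOM asks whether there is an equilibrium in which some member of $P$ does not mix uniformly.

**Corollary 7.** *ANOTHER-NASH and NON-RANDOM are NP-hard, even with $|P|=1$, two actions and at most two neighbors per player.*

*Proof.* In game (2), the all-zero profile is an equilibrium, because no gate lies and no variable can affect her own payoff. By Section 2, an equilibrium with $p_r\ne0$ exists if and only if $\varphi$ is satisfiable. This settles ANOTHER-NASH, with $P=\{r\}$. NON-RANDOM with $P=\{h\}$ is the case $p_h\ne\tfrac12$ of Theorem 6. ∎

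## References

1. S. Barman and K. Ligett. Finding any nontrivial coarse correlated equilibrium is hard. *EC*, 2015. arXiv:1504.06314.
2. B. Blum, C. R. Shelton and D. Koller. A continuation method for Nash equilibria in structured games. *JAIR* 25, 2006. arXiv:1110.5886.
3. V. Conitzer and T. Sandholm. Complexity results about Nash equilibria. *IJCAI*, 2003. arXiv:cs/0205074.
4. A. Deligkas, J. Fearnley and R. Savani. Computing constrained approximate equilibria in polymatrix games. *SAGT*, 2017. arXiv:1705.02266.
5. I. Gilboa and E. Zemel. Nash and correlated equilibria: some complexity considerations. *Games and Economic Behavior* 1, 1989.
6. G. Gottlob, G. Greco and F. Scarcello. Pure Nash equilibria: hard and easy games. *JAIR* 24, 2005. arXiv:1109.2152.
7. G. Greco and F. Scarcello. Bounding the uncertainty of graphical games: the complexity of simple requirements, Pareto and strong Nash equilibria. *UAI*, 2005. arXiv:1207.1383.
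8. G. Greco and F. Scarcello. On the complexity of constrained Nash equilibria in graphical games. *Theoretical Computer Science* 410, 2009.
9. D. A. Plaisted and S. Greenbaum. A structure-preserving clause form translation. *Journal of Symbolic Computation* 2, 1986.
10. G. Schoenebeck and S. Vadhan. The computational complexity of Nash equilibria in concisely represented games. *ACM Transactions on Computation Theory* 4(2), 2012.
11. L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.
12. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8, 1984.
13. C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.
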